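\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Int}{int}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{notarem}{Notation and Remarks}[section]

\begin{document}

\title[Isospectrality and Rational Homotopy Type]
{Isospectral Manifolds with the Same Cohomology Ring and Homotopy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two closed Riemannian manifolds are isospectral if their Laplacians on functions have the same eigenvalues.
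We show that the spectrum, the integral cohomology ring and all the homotopy groups of a simply-connected manifold, taken together, do not determine its rational homotopy type.
Examples exist in every dimension $n\geq 23$.
They arise from a general construction that assigns an isospectral pair to every smooth fiber bundle over the two-sphere, with no restriction on its structure group.

\vspace{2mm} \noindent 2020 Mathematics Subject Classification:
58J53, 55P62, 57R22.

\vspace{2mm} \noindent Key words and phrases: isospectral manifolds, rational homotopy type, formality, circle actions, Whitehead products.
\end{abstract}

\maketitle

\section{Introduction}

Two closed Riemannian manifolds are called \emph{isospectral} if their Laplacians on functions have the same eigenvalues with the same multiplicities.
The spectrum does not determine the homotopy type, even among simply-connected manifolds~\cite{AYY}.
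The pairs in \cite{AYY}, however, are already distinguished by their second homotopy groups.
This leaves open whether the spectrum determines the homotopy type of a simply-connected manifold, at least rationally, once its cohomology ring and its homotopy groups are known.

The purpose of this article is to answer that question in the negative.
Recall that a simply-connected space is \emph{formal} if its algebra of rational polynomial forms is connected to its cohomology algebra by a chain of quasi-isomorphisms.

\begin{theorem}\label{thm.main}
Let $q\geq 6$ be even, let $m\geq 2q+3$, and set
$$
Y=(S^3\times S^{m-3})\,\#\,(S^3\times S^{m-3})\,\#\,(S^q\times S^{m-q}),
\qquad M=S^2\times S^3\times S^3\times Y.
$$
There is a closed simply-connected manifold $M'$ with the following properties:
\begin{enumerate}
\item $M$ and $M'$ carry isospectral Riemannian metrics.
\item The graded rings $H^*(M;\Z)$ and $H^*(M';\Z)$ are isomorphic.
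\item The loop spaces of $M$ and $M'$ are homotopy equivalent. In particular, $\pi_i(M)\cong\pi_i(M')$ for all $i$.
\item The Postnikov sections of $M$ and $M'$ in degree $q-2$ are homotopy equivalent.
\item $M$ is formal and $M'$ is not. In particular, they have different rational homotopy types.
\end{enumerate}
\end{theorem}

The choice $q=6$ gives examples in every dimension $n\geq 23$.
Since $q$ may be arbitrarily large, (4) shows that it does not help to prescribe, in addition, any fixed finite part of the Postnikov tower.

We also obtain the following results:
\begin{itemize}
\item Let the circle act on a closed manifold $X$, and let $X_d$ be the $X$-bundle over $S^2$ clutched by the $d$-th power of this action.
Theorem~\ref{thm.circle} shows that $S^3\times X_d$ and $S^3\times X_{d'}$ carry isospectral metrics whenever $d\equiv d'\pmod 4$.
Corollary~\ref{cor.bundle} applies this to an arbitrary smooth bundle over $S^2$.

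\item Corollary~\ref{cor.families} gives arbitrarily large isospectral families in which the cohomology ring and the homotopy groups are constant, while no two members have the same rational homotopy type.
\end{itemize}

We next place these results among earlier ones; see \cite{Gor00} for a survey.
The first isospectral manifolds known to be topologically distinct were the hyperbolic manifolds of M.-F.~Vign\'eras~\cite{Vig} and the lens spaces of A.~Ikeda~\cite{Ike}.
Many more come from the method of T.~Sunada~\cite{Sun}.
In each such pair the two manifolds have a common Riemannian cover, so the phenomenon depends on the fundamental group.

D.~Schueth~\cite{Sch} found the first simply-connected isospectral manifolds, using the torus method of C.~Gordon~\cite{Gor94}.
Examples on spheres followed in \cite{Gor01} and \cite{Sza}.
In these constructions the underlying manifold is fixed.
C.~Sutton~\cite{Sut} extended Sunada's method to connected groups and, using work of M.~Larsen and R.~Pink~\cite{LP}, obtained isospectral simply-connected homogeneous spaces.
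He left open whether they are homeomorphic.
J.~An, J.-K.~Yu and J.~Yu~\cite{AYY} then showed that
$$
\mathrm{SU}(4r+2)/\mathrm{U}(2r+1)\qquad\text{and}\qquad \mathrm{SU}(4r+2)/(\mathrm{Sp}(r)\times \mathrm{SO}(2r+2))
$$
are isospectral. These are the pairs mentioned above; their second homotopy groups are $\Z$ and $\Z/2$.
On the topological side, the existence of different rational homotopy types with the same cohomology algebra is classical, and was studied systematically by S.~Halperin and J.~Stasheff~\cite{HS}.

From \cite{Gor94} and \cite{Sch} we take the idea of comparing two spectra weight by weight with respect to a torus action; see also \cite{GKSW}.
In the torus method the weight spaces are usually matched by isometries between quotients.
Here they are matched by an identity between lattice sums, and this allows the topology to change.

\bigskip

Section~\ref{sec.back} describes the metrics and the families of handlebodies that we use.
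In Section~\ref{sec.main} we prove first the spectral statements and then Theorem~\ref{thm.main}.

\section{Background on circle quotients and handlebodies}\label{sec.back}

All manifolds and bundles are smooth, closed manifolds are connected, and Laplacians are nonnegative.

\begin{notarem}\label{nota.basic}
(1) We regard $S^3$ as the group of unit quaternions and $S^1$ as its subgroup of unit complex numbers.
The Hopf map is $h:S^3\to S^3/S^1=S^2$.
Let $I,J,K$ be the left-invariant vector fields determined by the three imaginary units, so that $I$ generates right multiplication by $e^{it}$.
For $k\geq 1$ let
$$\Lambda_k=\{1-k,\,3-k,\,\dots,\,k-1\}.$$
By the Peter--Weyl theorem,
$$
L^2(S^3)=\bigoplus_{k\geq 1}\ \bigoplus_{j\in\Lambda_k}E_{k,j},\qquad \dim E_{k,j}=k,
$$
where $-(I^2+J^2+K^2)=k^2-1$ and $I=\sqrt{-1}\,j$ on $E_{k,j}$.
On $S^3\times S^3$ we write $I_1,J_1,K_1$ and $I_2,J_2,K_2$ for the fields on the two factors.

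(2) Spheres are formal, and so are products and connected sums of formal simply-connected closed manifolds.
Two formal simply-connected manifolds with isomorphic rational cohomology algebras have the same rational homotopy type.
See \cite{FOT} for these facts.

(3) For a simply-connected closed manifold $A$, let $w_q(A)$ be the dimension of the subspace of $\pi_{q+1}(A)\otimes\Q$ spanned by the Whitehead products $[\alpha,\beta]$ with $\alpha\in\pi_2(A)$ and $\beta\in\pi_q(A)$.
This is an invariant of the rational homotopy type, and
$$w_q(A\times A')=w_q(A)+w_q(A').$$
It vanishes if $A$ is $2$-connected.
It also vanishes if $A=S^2$ and $q\geq 4$, since $\pi_q(S^2)$ is then finite.
\end{notarem}

\begin{notation}\label{nota.quot}
Let $X$ be a closed Riemannian manifold with an isometric action of $S^1$, generated by the Killing field $\xi$.
For $d\in\Z$, let $S^1$ act freely on $P=S^3\times S^3\times X$ by
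$$
z\cdot(p_1,p_2,x)=(p_1z,\,p_2z,\,z^{-d}x).
$$
The generator of this action is $U=I_1+I_2-d\xi$, and we denote the quotient by $M_d$.
Similarly, $X_d$ denotes the quotient of $S^3\times X$ by the action $z\cdot(p,x)=(pz,z^{-d}x)$.
It is an $X$-bundle over $S^2$, and $X_0=S^2\times X$.
The map $(p_1,p_2,x)\mapsto(p_2p_1^{-1},[p_1,x])$ induces a diffeomorphism
\begin{equation}\label{eq.split}
M_d\cong S^3\times X_d.
\end{equation}
\end{notation}

\begin{lemma}\label{lem.metric}
Let $\gamma\in\R$ and $H=I_1-I_2+\gamma\xi$.
There is a Riemannian metric on $M_d$ whose Laplacian, acting on $S^1$-invariant functions on $P$, is
\begin{equation}\label{eq.lap}
L=-(J_1^2+K_1^2)-3(J_2^2+K_2^2)-H^2+\Delta_X.
\end{equation}
\end{lemma}

\begin{proof}
The six vector fields
$$J_1,\quad K_1,\quad \sqrt3\,J_2,\quad \sqrt3\,K_2,\quad H,\quad U$$
span a complement to $TX$ in $TP$.
Give $P$ the metric in which they are orthonormal and orthogonal to $TX$, and in which $TX$ has its given inner product.
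Modulo $TX$, these fields form a left-invariant frame of $S^3\times S^3$.
Hence the Riemannian measure is a constant multiple of the product measure.
All six fields preserve that measure, so the Laplacian of $P$ is $L-U^2$.

The flow of $U$ rotates each of the pairs $(J_1,K_1)$ and $(J_2,K_2)$, fixes $H$ and $U$, and acts isometrically on $TX$.
Thus $U$ is a Killing field of unit length, and its orbits are geodesics.
The metric therefore descends to $M_d$, and $P\to M_d$ is a Riemannian submersion with totally geodesic fibers.
Pullback by such a submersion intertwines the Laplacians~\cite{BB}, and $U$ annihilates the functions pulled back from $M_d$.
\end{proof}

We now describe bundles obtained by letting the attaching map of a handle depend on a parameter.

\begin{notation}\label{nota.handle}
Fix $q$, $m$ and $Y$ as in Theorem~\ref{thm.main}.
Let $C\subset\R^4$ be a closed ball from whose interior the interiors of two disjoint closed balls have been removed.
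Then $C$ has the homotopy type of $S^3\vee S^3$.
Let $V_0=C\times D^{m-3}$, a manifold of dimension $m+1$.
Fix the standard tubular neighborhood $S^{q-1}\times D^{m-3-q}\subset S^{m-4}$ of a great sphere.

Let $N$ be a compact manifold and let $f:N\times S^{q-1}\to\Int C$ be smooth.
For small $\varepsilon>0$ and each $s\in N$, the formula
$$
e_s(y,v,w)=\big(f(s,y)+\varepsilon v,\ (y,w)\big)
$$
defines an embedding
$$
e_s:S^{q-1}\times D^4\times D^{m-3-q}\longrightarrow C\times S^{m-4}\subset\partial V_0.
$$
Attach a $q$-handle to $V_0$ along $e_s$, for all $s$ at once, and round the corners.
We obtain a bundle $W_f\to N$ of compact manifolds with boundary.
Let $Z_f\to N$ be the bundle of boundaries.
\end{notation}

\begin{lemma}\label{lem.handle}\hfill
\begin{enumerate}
\item The construction commutes with pullback along smooth maps $N'\to N$, and homotopic maps $f$ give isomorphic bundles.
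\item If $f$ is constant, then $W_f=N\times V$ and $Z_f=N\times Y$, where $V\simeq C\vee S^q$.
\item $W_f$ is homotopy equivalent to $(N\times C)\cup(N\times D^q)$, where the attaching map is $(s,y)\mapsto(s,f(s,y))$.
\item The pair $(W_f,N\times V_0)$ is $(q-1)$-connected, and the pair $(W_f,Z_f)$ is $(m-q)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (1) is immediate.
For the second, apply the construction over $N\times[0,1]$.

The manifold $V_0$ is the boundary connected sum of two copies of $S^3\times D^{m-2}$.
If $f$ is constant, the handle is attached along a standard sphere in a disc of $\partial V_0$, with the standard framing.
This adds a boundary summand $S^q\times D^{m+1-q}$, which proves (2).

For (3), retract each handle onto its core and $V_0$ onto $C$.
The first claim of (4) follows from (3).
Finally, each fiber of $W_f$ is an $(m+1)$-dimensional handlebody with handles of index at most $q$.
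It is therefore built on its boundary by attaching handles of index at least $m+1-q$, which gives the second claim.
\end{proof}

\section{The main results}\label{sec.main}

\subsection{Isospectral circle quotients.}

Fix $0<\tau<1$.
For $d,a\in\Z$, define
\begin{equation}\label{eq.theta}
\Theta(d,a)=\sum_{k_1,k_2\geq 1}\ \ \sum_{j\in\Lambda_{k_1}\cap\,(d+\Lambda_{k_2})}k_1k_2\,\tau^{\,k_1^2+3k_2^2+3a(2j-d)}.
\end{equation}
The series converges, because $|j|<k_1$.

\begin{prop}\label{prop.theta}
If $a\equiv d\pmod 2$, then $\Theta(d,a)=\Theta(-d-2a,\,a)$.
\end{prop}

\begin{proof}
If $a=0$, replace $j$ by $-j$.
Assume from now on that $a\neq0$, and put $s=\tau^{6a}\neq1$ and $d'=-d-2a$.

We first sum over $j$.
The inner sum in (\ref{eq.theta}) is empty unless $k_1-k_2\equiv d\pmod 2$, so assume this congruence.
Write $\chi(\cdot)$ for the function that is $1$ on true statements and $0$ on false ones.
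For $j\equiv k_1-1\pmod 2$ we have
$$
\chi(j\in\Lambda_{k_1})=\sum_{\epsilon_1=\pm1}\epsilon_1\,\chi(j<\epsilon_1k_1),
\qquad
\chi(j\in d+\Lambda_{k_2})=\sum_{\epsilon_2=\pm1}\epsilon_2\,\chi(j<d+\epsilon_2k_2).
$$
Multiply these two identities and then multiply by $s^{j+1}-s^{j-1}$.
Sum over the integers $j\equiv k_1-1\pmod 2$ that exceed a fixed, sufficiently negative bound.
The four resulting sums telescope, and their lower ends cancel because $\sum\epsilon_1\epsilon_2=0$.
Hence
$$
(s-s^{-1})\sum_{j\in\Lambda_{k_1}\cap\,(d+\Lambda_{k_2})}s^{j}
=\sum_{\epsilon_1,\epsilon_2}\epsilon_1\epsilon_2\,s^{\min(\epsilon_1k_1,\ d+\epsilon_2k_2)}.
$$

We absorb the signs by letting $k_1$ and $k_2$ range over $\Z$.
Set
$$
\Gamma=\{k\in\Z^2:\ k_1-k_2\equiv d \!\!\pmod 2\},\qquad
Q(k)=k_1(k_1+3a)+3k_2(k_2+a),
$$
and
$$
u_d(k)=\tau^{\,Q(k)-3a|k_1-k_2-d|}.
$$
Since $2\min(k_1,d+k_2)-d=k_1+k_2-|k_1-k_2-d|$, we obtain the absolutely convergent expansion
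\begin{equation}\label{eq.unfold}
(s-s^{-1})\,\Theta(d,a)=\sum_{k\in\Gamma}k_1k_2\,u_d(k).
\end{equation}
The same formula holds for $d'$, with the same set $\Gamma$.

The involution $k\mapsto(-k_1-3a,\,-k_2-a)$ preserves $\Gamma$ and $Q$, and it carries $u_d$ to $u_{d'}$.
With $\sigma(k)=k_1+3k_2+3a$, it follows that
\begin{equation}\label{eq.flip}
\sum_{k\in\Gamma}k_1k_2\,u_d(k)
=\sum_{k\in\Gamma}(k_1+3a)(k_2+a)\,u_{d'}(k)
=\sum_{k\in\Gamma}\big(k_1k_2+a\,\sigma(k)\big)\,u_{d'}(k).
\end{equation}

For $k\in\Gamma$ we have $\sigma(k)\equiv d+a\equiv0\pmod 2$.
Thus
$$
\rho(k)=k-\tfrac12\sigma(k)\,(1,1)
$$
maps $\Gamma$ to itself.
It reverses the sign of $\sigma$, so it is an involution, and it preserves $k_1-k_2$.
It also preserves $Q$, because
$$Q(k-r(1,1))=Q(k)-2r\sigma(k)+4r^2 \qquad\text{for all } r.$$
Therefore $\sum_{\Gamma}\sigma\,u_{d'}=0$.
The proposition now follows from Equations~(\ref{eq.unfold}) and (\ref{eq.flip}).
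\end{proof}

\begin{example}\label{ex.terms}
For $d=0$ and $a=2$, the proposition reads
$$
\Theta(0,2)=\Theta(-4,2)=5\tau^4+12\tau^{12}+8\tau^{16}+43\tau^{28}+\cdots.
$$
The two series do not agree term by term.
In $\Theta(0,2)$ the leading coefficient is $1+4$, from $(k_1,k_2)=(1,1)$ and $(2,2)$.
In $\Theta(-4,2)$ it comes from $(k_1,k_2)=(5,1)$ alone.
\end{example}

\begin{theorem}\label{thm.circle}
Let $X$ be a closed manifold with a smooth action of $S^1$, and let $d\equiv d'\pmod 4$.
Then $S^3\times X_d$ and $S^3\times X_{d'}$ carry isospectral Riemannian metrics.
\end{theorem}

\begin{proof}
Choose an invariant metric on $X$.
Let $\{f_\alpha\}$ be an orthonormal basis of $L^2(X)$ with
$$\Delta_Xf_\alpha=\mu_\alpha f_\alpha,\qquad \xi f_\alpha=\sqrt{-1}\,n_\alpha f_\alpha.$$
Put $a=-(d+d')/2$.
The hypothesis says exactly that $a$ is an integer with $a\equiv d\pmod 2$.
Give $M_d$ the metric of Lemma~\ref{lem.metric} with $\gamma=(3a-d)/2$.
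Give $M_{d'}$ the metric with $\gamma=(3a-d')/2$.

The space $L^2(M_d)$ is the sum of those subspaces $E_{k_1,j_1}\otimes E_{k_2,j_2}\otimes f_\alpha$ of $L^2(P)$ for which $j_1+j_2=dn_\alpha$.
Write $n=n_\alpha$ and $\delta=j_1-j_2$.
By Equation~(\ref{eq.lap}), the Laplacian acts on such a subspace by the scalar
$$
(k_1^2-1-j_1^2)+3(k_2^2-1-j_2^2)+\Big(\delta+\frac{3a-d}{2}\,n\Big)^2+\mu_\alpha.
$$
Since $j_1^2+3j_2^2=\delta^2-\delta dn+d^2n^2$, this scalar equals
$$
k_1^2+3k_2^2+3an\delta+cn^2+\mu_\alpha-4,
$$
where
$$
c=\frac{(3a-d)^2}{4}-d^2=\frac{9a^2+3dd'}{4}.
$$
Note that $c$ is symmetric in $d$ and $d'$.

Now let $\tau=e^{-t}$ with $t>0$, and write $j=j_1$, so that $\delta=2j-dn$.
The heat trace of $M_d$ is
$$
\sum_\alpha \tau^{\,\mu_\alpha+cn_\alpha^2-4}\ \Theta(dn_\alpha,\,an_\alpha).
$$
The heat trace of $M_{d'}$ is the same expression with $d'$ in place of $d$.
For each $\alpha$ we have
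$$an_\alpha\equiv dn_\alpha\!\!\pmod 2,\qquad d'n_\alpha=-dn_\alpha-2an_\alpha.$$
By Proposition~\ref{prop.theta}, the two heat traces agree for all $t$.
Hence $M_d$ and $M_{d'}$ are isospectral, and Equation~(\ref{eq.split}) completes the proof.
\end{proof}

The bundles $X_d$ have a circle as structure group.
The next step removes that restriction.

\begin{notarem}\label{nota.B}
Let $B$ be the quotient of $S^3\times S^3$ by the action $z\cdot(p,r)=(pz,rz^{-4})$, and define
$$\varphi:B\to S^2,\qquad \varphi[p,r]=h(r).$$
Via $[p,r]\mapsto h(p)$, the manifold $B$ is the unit sphere bundle of the sum of two copies of a complex line bundle over $S^2$.
As a real bundle of rank four, this sum has vanishing second Stiefel--Whitney class and so is trivial.
Thus $B\cong S^2\times S^3$.

The projection $(p,r)\mapsto r$ covers $\varphi$ and is equivariant with respect to $z\mapsto z^{-4}$.
Consequently $\varphi$ acts on $\pi_2(B)\cong\Z$ as multiplication by $\pm4$.
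\end{notarem}

\begin{corollary}\label{cor.bundle}
Let $Z\to S^2$ be any smooth bundle with closed fiber, and let $X=h^*Z$.
Then
$$S^2\times S^3\times X\qquad\text{and}\qquad S^3\times\varphi^*Z$$
carry isospectral Riemannian metrics.
Both are quotients of $S^3\times S^3\times X$ by free circle actions.
\end{corollary}

\begin{proof}
The manifold $X$ consists of the pairs $(r,w)\in S^3\times Z$ such that $w$ lies over $h(r)$.
The circle acts on it by $z\cdot(r,w)=(rz,w)$.
For this action $X_0=S^2\times X$ and $X_4=\varphi^*Z$.
Apply Theorem~\ref{thm.circle} with $d=0$ and $d'=4$, together with Equation~(\ref{eq.split}).
\end{proof}

\subsection{Manifolds with the same cohomology ring and homotopy groups.}

We now construct a $Y$-bundle over $S^2$ whose twisting is invisible to cohomology and is undone by the Hopf map, but is detected by a Whitehead product.

\begin{notation}\label{nota.Z}
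Let $\iota_1,\iota_2\in\pi_3(C)$ be the classes of the two spheres of $C\simeq S^3\vee S^3$.
Let
$$
\omega_0=[\iota_1,[\iota_1,\dots,[\iota_1,\iota_2]\dots]]\in\pi_{q+1}(C)
$$
be the iterated Whitehead product with $q/2$ entries.
By Hilton's theorem~\cite{Hil}, $\omega_0$ has infinite order.
Put $\omega=2\omega_0$.
Choose a smooth map $f:S^2\times S^{q-1}\to\Int C$ homotopic to the composition
$$
S^2\times S^{q-1}\longrightarrow S^2\wedge S^{q-1}=S^{q+1}\xrightarrow{\ \omega\ }C.
$$
We may assume that $f$ is constant, with value $c_0$, outside a small ball.
We may also assume that this ball misses $\{s_0\}\times S^{q-1}$, where $s_0$ is the base point of $S^2$.

Write $W=W_f$ and $Z=Z_f$.
By Lemma~\ref{lem.handle}, these are bundles over $S^2$ with fibers $V$ and $Y$.
Both fibers are $2$-connected.
\end{notation}

\begin{lemma}\label{lem.trivial}
The bundle $h^*Z\to S^3$ is trivial.
\end{lemma}

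\begin{proof}
By Lemma~\ref{lem.handle}, it suffices to show that $f\circ(h\times\mathrm{id})$ is null-homotopic.
Up to homotopy, this map factors through $\omega\circ\eta$, where $\eta\in\pi_{q+2}(S^{q+1})$ is the $(q-1)$-fold suspension of $h$.
The class $\eta$ has order two.
Since $\eta$ is a suspension, composition with it is additive, and so
$$\omega\circ\eta=2(\omega_0\circ\eta)=\omega_0\circ(2\eta)=0.$$
\end{proof}

\begin{lemma}\label{lem.ring}
Restriction $H^*(Z;\Z)\to H^*(Y;\Z)$ has a right inverse that is a homomorphism of graded rings.
\end{lemma}

\begin{proof}
The cohomology of $Y$ is free and is concentrated in the set of degrees
$$\mathcal D=\{0,\ 3,\ q,\ m-q,\ m-3,\ m\}.$$
Distinct elements of $\mathcal D$ differ by at least three.
The Serre spectral sequence therefore collapses and gives exact sequences
$$
0\to H^{i-2}(Y)\to H^i(Z)\to H^i(Y)\to0.
$$
For $i\in\mathcal D$ the first term vanishes, so each $u\in H^i(Y)$ has a unique lift $\widetilde u\in H^i(Z)$.
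We claim that $u\mapsto\widetilde u$ is multiplicative.

Let $u$ and $u'$ have positive degrees $i,i'\in\mathcal D$.
If $i+i'-2\notin\mathcal D$, then restriction is injective in degree $i+i'$, and hence $\widetilde u\,\widetilde{u'}=\widetilde{uu'}$.
Unless $i=i'=q$, the number $i+i'-2$ either exceeds $m$ or is one of
$$4,\quad q+1,\quad m-q+1,\quad m-2.$$
Each of these four numbers is at distance one or two from an element of $\mathcal D$, so none lies in $\mathcal D$.

Finally, suppose that $i=i'=q$.
Then $uu'=0$.
By Lemma~\ref{lem.handle}(4), the classes $\widetilde u$ and $\widetilde{u'}$ extend over $W$.
By Lemma~\ref{lem.handle}(3), $W$ has no cohomology above degree $q+2$.
As $2q>q+2$, we get $\widetilde u\,\widetilde{u'}=0$.
\end{proof}

\begin{lemma}\label{lem.white}
Let $\iota$ generate $\pi_2(W)\cong\Z$.
There is a class $\beta\in\pi_q(W)$, carried by a fiber, such that $[\iota,\beta]$ has infinite order.
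\end{lemma}

\begin{proof}
We use the model $(S^2\times C)\cup(S^2\times D^q)$ of Lemma~\ref{lem.handle}(3).
The section $s\mapsto(s,c_0)$ represents $\iota$, up to sign.
The cell $\{s_0\}\times D^q$ is attached by a constant map, so it defines a class $\beta\in\pi_q(W)$ carried by the fiber over $s_0$.

What remains of $S^2\times D^q$ is a single cell $D^2\times D^q$.
Its attaching map
$$
\psi:\ (S^1\times D^q)\cup(D^2\times S^{q-1})\longrightarrow(S^2\times C)\vee S^q
$$
is $(s,y)\mapsto\beta(y)$ on the first piece and $(s,y)\mapsto(s,f(s,y))$ on the second.
Here $D^2$ is mapped onto $S^2$ by collapsing its boundary to $s_0$.

If $f$ were identically $c_0$, then $\psi$ would be the standard representative of $\pm[\iota,\beta]$.
The actual map $\psi$ differs from that representative only on a small ball, and there only in the $C$-coordinate.
The resulting difference class in $\pi_{q+1}(S^2)\oplus\pi_{q+1}(C)$ is $(0,\pm\omega)$.
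Since $\psi$ is null-homotopic in $W$, we conclude that
$$
[\iota,\beta]=\pm\,\omega\qquad\text{in }\pi_{q+1}(W).
$$

The space $C$ is a retract of $V\simeq C\vee S^q$.
Moreover, $V\to W$ is injective on homotopy groups because $W\to S^2$ has a section.
Hence $\omega$ has infinite order in $\pi_{q+1}(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Set
$$Z'=\varphi^*Z,\qquad W'=\varphi^*W,\qquad M'=S^3\times Z'.$$
The manifold $Z'$ is a $Y$-bundle over $B\cong S^2\times S^3$, so $M'$ is closed and simply connected.
Note also that $M\cong S^3\times B\times Y$.

(1) By Lemma~\ref{lem.trivial}, $X=h^*Z$ is diffeomorphic to $S^3\times Y$.
Thus $S^2\times S^3\times X\cong M$, and Corollary~\ref{cor.bundle} applies.

(2) Compose the ring homomorphism of Lemma~\ref{lem.ring} with pullback along $Z'\to Z$.
This gives a ring homomorphism $H^*(Y;\Z)\to H^*(Z';\Z)$ that is right inverse to restriction.
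By the Leray--Hirsch theorem, the induced ring homomorphism
$$H^*(B;\Z)\otimes H^*(Y;\Z)\to H^*(Z';\Z)$$
is bijective.
The K\"unneth formula now gives (2).

(3) By Corollary~\ref{cor.bundle}, both $M$ and $M'$ are quotients of the $2$-connected manifold $P=S^3\times S^3\times X$ by free circle actions.
For either quotient $A$, there is a fibration $\Omega P\to\Omega A\to S^1$ whose projection is an isomorphism on $\pi_1$.
The projection therefore has a section up to homotopy, and loop multiplication gives $\Omega A\simeq S^1\times\Omega P$.

(4) By Lemma~\ref{lem.handle}(1) and (4), both inclusions
$$Z'\longrightarrow W'\longleftarrow B\times V_0$$
induce isomorphisms on $\pi_i$ for $i\leq q-2$.
The same holds for the trivial bundle $B\times Y$ in place of $Z'$.
Hence $M$ and $M'$ have the same Postnikov section in degree $q-2$ as $S^3\times B\times V_0$.

(5) By \ref{nota.basic}(2), $M$ is formal.
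By \ref{nota.basic}(3), $w_q(M)=0$.
We show that $w_q(M')>0$.

Let $\Phi:W'\to W$ be the bundle map over $\varphi$, and let $\iota'$ generate $\pi_2(W')\cong\pi_2(B)$.
By \ref{nota.B}, we have $\Phi_*\iota'=\pm4\iota$.
The class $\beta$ of Lemma~\ref{lem.white} is carried by a fiber, so $\beta=\Phi_*\beta'$ for some $\beta'\in\pi_q(W')$.
Then
$$\Phi_*[\iota',\beta']=\pm4\,[\iota,\beta],$$
and so $[\iota',\beta']$ has infinite order.
Since $m-q\geq q+3$, Lemma~\ref{lem.handle}(4) shows that $Z'\to W'$ is an isomorphism on $\pi_i$ for $i\leq q+1$.
Thus $w_q(M')=w_q(Z')>0$.

It follows that $M$ and $M'$ have different rational homotopy types.
Their cohomology algebras are isomorphic by (2), and $M$ is formal, so $M'$ cannot be formal.
\end{proof}

\begin{corollary}\label{cor.families}
For every $r\geq1$ there are $r+1$ mutually isospectral closed simply-connected Riemannian manifolds with isomorphic integral cohomology rings and homotopy equivalent loop spaces, no two of which have the same rational homotopy type.
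\end{corollary}

\begin{proof}
Take the Riemannian products $M^{r-i}\times(M')^i$ for $0\leq i\leq r$.
They are isospectral and have homotopy equivalent loop spaces, by parts (1) and (3) of Theorem~\ref{thm.main}.
Their cohomology rings are isomorphic by part (2), since $H^*(M;\Z)$ is free.
The invariant $w_q$ takes on them the distinct values $i\,w_q(M')$.
\end{proof}

\begin{remark}
Our results concern only the spectrum on functions, and we do not claim that $23$ is the least dimension in which the phenomenon occurs.

Compact K\"ahler manifolds are formal~\cite{DGMS}, so it is natural to ask whether a simply-connected K\"ahler manifold can be isospectral to a non-formal manifold.
The present method does not decide this.
Every manifold in Theorem~\ref{thm.circle} has $S^3$ as a factor, and hence carries no K\"ahler metric when it is simply connected.
\end{remark}

\begin{thebibliography}{99}

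\bibitem{AYY}
J.~An, J.-K.~Yu, J.~Yu,
\emph{On the dimension datum of a subgroup and its application to isospectral manifolds},
J. Differential Geom. \textbf{94} (2013), 59--85.

\bibitem{BB}
L.~B\'erard-Bergery, J.-P.~Bourguignon,
\emph{Laplacians and Riemannian submersions with totally geodesic fibres},
Illinois J. Math. \textbf{26} (1982), 181--200.

\bibitem{DGMS}
P.~Deligne, P.~Griffiths, J.~Morgan, D.~Sullivan,
\emph{Real homotopy theory of K\"ahler manifolds},
Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{FOT}
Y.~F\'elix, J.~Oprea, D.~Tanr\'e,
\emph{Algebraic Models in Geometry},
Oxford University Press, 2008.

\bibitem{Gor94}
C.\,S.~Gordon,
\emph{Isospectral closed Riemannian manifolds which are not locally isometric. II},
Contemp. Math. \textbf{173} (1994), 121--131.

\bibitem{Gor00}
C.\,S.~Gordon,
\emph{Survey of isospectral manifolds},
Handbook of Differential Geometry, Vol.~I, North-Holland, 2000, 747--778.

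\bibitem{Gor01}
C.\,S.~Gordon,
\emph{Isospectral deformations of metrics on spheres},
Invent. Math. \textbf{145} (2001), 317--331.

\bibitem{GKSW}
C.\,S.~Gordon, W.~Kirwin, D.~Schueth, D.~Webb,
\emph{Quantum equivalent magnetic fields that are not classically equivalent},
Ann. Inst. Fourier \textbf{60} (2010), 2403--2419.

\bibitem{HS}
S.~Halperin, J.~Stasheff,
\emph{Obstructions to homotopy equivalences},
Adv. Math. \textbf{32} (1979), 233--279.

\bibitem{Hil}
P.\,J.~Hilton,
\emph{On the homotopy groups of the union of spheres},
J. London Math. Soc. \textbf{30} (1955), 154--172.

\bibitem{Ike}
A.~Ikeda,
\emph{On lens spaces which are isospectral but not isometric},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 303--315.

\bibitem{LP}
M.~Larsen, R.~Pink,
\emph{Determining representations from invariant dimensions},
Invent. Math. \textbf{102} (1990), 377--398.

\bibitem{Sch}
D.~Schueth,
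\emph{Continuous families of isospectral metrics on simply connected manifolds},
Ann. of Math. (2) \textbf{149} (1999), 287--308.

\bibitem{Sun}
T.~Sunada,
\emph{Riemannian coverings and isospectral manifolds},
Ann. of Math. (2) \textbf{121} (1985), 169--186.

\bibitem{Sut}
C.\,J.~Sutton,
\emph{Isospectral simply-connected homogeneous spaces and the spectral rigidity of group actions},
Comment. Math. Helv. \textbf{77} (2002), 701--717.

\bibitem{Sza}
Z.\,I.~Szab\'o,
\emph{Isospectral pairs of metrics on balls, spheres, and other manifolds with different local geometries},
Ann. of Math. (2) \textbf{154} (2001), 437--475.

\bibitem{Vig}
M.-F.~Vign\'eras,
\emph{Vari\'et\'es riemanniennes isospectrales et non isom\'etriques},
Ann. of Math. (2) \textbf{112} (1980), 21--32.

\end{thebibliography}

\end{document}
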